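# A short proof of well-posedness and the grazing limit for the Boltzmann equation with $\gamma>-3-2s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zhou proved that the non-cutoff Boltzmann equation is globally well-posed near a Maxwellian when $-3<\gamma+2s\le0$, and that its solutions converge at the rate $1-s$ to those of the Landau equation as $s\to1^-$. We give a short proof of their theorem, in the same spaces and the same range of parameters. The upper bounds follow from first-order estimates on a two-particle Dirichlet form. Coercivity follows from the case of Maxwell molecules by averaging over the temperature. All constants are polynomial in $s^{-1}$ and $(\gamma+2s+3)^{-1}$.

*AMS Subject Classification:* 35Q20, 35R11, 76P05.

## 1. Introduction

The Landau equation arises from the Boltzmann equation when grazing collisions dominate. This limit is usually justified by concentrating the kernel on small angles with an auxiliary parameter, see [3, 5, 6, 16]. Global solutions near a Maxwellian were constructed by Guo [9] for the Landau equation with $\gamma\ge-3$, and in [1, 7] for the non-cutoff Boltzmann equation within the range $\gamma>-3$.

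Yang and Zhou [18, 19] used the angular exponent $s$ itself as the limit parameter, and extended the Cauchy theory to $\gamma>-3-2s$. The purpose of this paper is to give a simpler proof of their main result, [18, Theorem 1.1].

### 1.1. The scaled collision operators

Consider $\partial_tF+v\cdot\nabla_xF=Q^s(F,F)$ for $x\in\mathbb T^3$ and $v\in\mathbb R^3$. Put
$$u=v-v_*,\qquad v'=\frac{v+v_*+|u|\sigma}2,\qquad v_*'=\frac{v+v_*-|u|\sigma}2,\qquad \cos\theta=\frac u{|u|}\cdot\sigma,\qquad\zeta=\sin\frac\theta2 .$$
For $0<s<1$, $Q^s$ is the Boltzmann operator
$$Q^s(g,h)=\int B\,(g_*'h'-g_*h)\,d\sigma dv_*,\qquad B=|u|^\gamma b,\qquad b=(1-s)\zeta^{-2-2s}1_{\theta\le\pi/2},$$
understood as a principal value at $v'=v$. For $s=1$, it is the Landau operator
$$Q^1(g,h)=\pi\nabla_v\cdot\int|u|^\gamma(|u|^2I-u\otimes u)\big(g_*\nabla h-h(\nabla g)_*\big)dv_* .$$

For functions $G,K$ of $(v,v_*)$, write $G'=G(v',v_*')$, $dV=d\sigma dvdv_*$ and $\Omega=\frac12u\times(\nabla_v-\nabla_{v_*})$. Define
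$$\mathcal J^s(G,K)=\frac12\int B(G'-G)(K'-K)\,dV\quad(s<1),\qquad \mathcal J^1(G,K)=4\pi\int|u|^\gamma\,\Omega G\cdot\Omega K\,dvdv_* .$$
For Schwartz functions and $\gamma>-5$ these integrals converge absolutely. Both operators have the weak form $\langle Q^s(g,h),\varphi\rangle=-\mathcal J^s(hg_*,\varphi)$. The forms are invariant under the exchange $v\leftrightarrow v_*$, and conservation of energy gives
$$\mathcal J^s(\Phi G,K)=\mathcal J^s(G,\Phi K)\qquad\text{if }\Phi=\Phi(|v|^2+|v_*|^2).\tag{1.1}$$

### 1.2. Main results

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $m=\mu^{1/2}$ and $F=\mu+mf$. The Cauchy problem becomes
$$\partial_tf+v\cdot\nabla_xf+\mathcal L^sf=\Gamma^s(f,f),\qquad f|_{t=0}=f_0,\tag{1.2}$$
where $\Gamma^s(g,h)=m^{-1}Q^s(mg,mh)$ and $\mathcal L^sf=-\Gamma^s(m,f)-\Gamma^s(f,m)$. Let $\mathbf P$ be the orthogonal projection of $L^2_v$ onto $\mathcal N=\operatorname{span}\{m,v_im,|v|^2m\}$. As in [18], the data satisfy
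$$\int_{\mathbb T^3}\mathbf Pf_0\,dx=0,\qquad \mu+mf_0\ge0.\tag{1.3}$$
By a solution we mean a distributional solution in $L^\infty_{\rm loc}([0,\infty);H^4_{x,v})$. With $W_q=\langle v\rangle^q$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, set
$$\mathcal E^{s,\gamma}_{N,l}(f)=\sum_{|\alpha|+|\beta|\le N}\|W_{l+|\beta|(\gamma+2s)}\partial^\alpha_\beta f\|^2_{L^2_{x,v}},\qquad \Theta_{s,\gamma}=\frac6{s(\gamma+2s+3)} .$$

**Theorem 1.1.** *There are exponents $p_{N,l}>0$, depending only on $N$ and $l$, such that the following statements hold with*
$$\delta_{s,\gamma,N,l}=\Theta_{s,\gamma}^{-p_{N,l}},\qquad Z_{s,\gamma,N,l}=\Theta_{s,\gamma}^{\,p_{N,l}}.$$

**[Boltzmann equation]** *Let $0<s<1$, $-3<\gamma+2s\le0$, $N\ge4$ and $l\ge-N(\gamma+2s)$. If $f_0$ satisfies (1.3) and $\mathcal E^{s,\gamma}_{N,l}(f_0)\le\delta_{s,\gamma,N,l}$, then (1.2) has a unique global solution $f^s$. It satisfies $\mu+mf^s\ge0$ and*
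$$\sup_{t\ge0}\mathcal E^{s,\gamma}_{N,l}(f^s(t))\le Z_{s,\gamma,N,l}\,\mathcal E^{s,\gamma}_{N,l}(f_0).\tag{1.4}$$

**[Landau equation]** *The same is true for $s=1$ and $-5<\gamma\le-2$.*

**[Grazing limit]** *Let $-5<\gamma\le-2$, $N\ge4$ and $l\ge-N(\gamma+2)$. Put $s_*=-(1+\gamma)/4$, $l_*=l+2N-3\gamma+5$ and $\delta_*=\delta_{s_*,\gamma,N+3,l_*}$. If $f_0$ satisfies (1.3) and $\mathcal E^{1,\gamma}_{N+3,l_*}(f_0)\le\delta_*$, then $f^s$ exists for all $s_*\le s\le1$, and*
$$\sup_{t\ge0}\mathcal E^{1,\gamma}_{N,l}\big(f^s(t)-f^1(t)\big)\le(1-s)^2\,\delta_*^{-1}\mathcal E^{1,\gamma}_{N+3,l_*}(f_0)\le(1-s)^2.\tag{1.5}$$

**Remark 1.1.** The constants $\delta$ and $Z^{-1}$ are increasing functions of $s$ and of $\gamma+2s+3$, and they vanish as either variable tends to zero. These are the properties asserted in [18]. The particular constants constructed there differ from ours and are doubly exponential in $1/s$. The error bound in [18] is $(1-s)^2$ times a factor larger than one, so it follows from (1.5).

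**Remark 1.2.** Four observations shorten the proof.

1. At fixed $(u,\sigma)$, a collision is a pair of translations. This gives the estimate near $u=0$, and the threshold $\gamma+2s>-3$, without a Littlewood–Paley decomposition.
2. By (1.1), inserting $e^{-\tau(|v|^2+|v_*|^2)/2}$ in the kernel only changes the temperature. An average over $\tau$ yields the full coercivity estimate with an absolute constant. It replaces both the rough coercivity estimate and the induction on $\gamma$ in [18].
3. Polynomial weights are also moved by (1.1). No cancellation lemma is needed.
4. The forms $\mathcal J^s$ and $\mathcal J^1$ are diagonal in the same spherical harmonics. Their difference is controlled by one inequality for Legendre polynomials.

Apart from textbook analysis, we use two classical results: the Heinz inequality and the eigenvalue formula for Maxwell molecules. Both are stated below.

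**Remark 1.3.** Several ingredients come from earlier work. The energy functional is Guo's [9]. The dissipation norm and the comparison in Lemma 4.1, for fixed $s$, are from [14]. The radial–spherical splitting in Lemma 3.1 is He's [10]. The two-particle viewpoint is central in [8, 11]. Reductions to Maxwell molecules by other methods appear in [1, 4, 15, 18]. From [18] we take the separation of small relative velocities, the slowly varying weights, and the observation that such weights nearly preserve $\mathcal N^\perp$. The macroscopic estimate uses a compensating function in the sense of Kawashima [13]. Testing with the negative part is standard, cf. [2].

### 1.3. Notations

We write $\kappa=\gamma+2s\in(-3,0]$ and $\Theta=\Theta_{s,\gamma}\ge2$, and we usually omit the superscript $s$. The letters $c,C$ denote positive absolute constants. Weight exponents $q$ lie in $[0,l]$.

The notation $A\lesssim A'$ means $A\le\Theta^pA'$. Here $p$ depends only on upper bounds for $N$, $l$ and finitely many seminorms of any auxiliary Schwartz functions. Thus $\lesssim$ absorbs the factors $s^{-1}$ and $(\kappa+3)^{-1}$.

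Norms and pairings are written $|\cdot|$, $\langle\cdot,\cdot\rangle$ in $v$, and $\|\cdot\|$, $(\cdot,\cdot)$ in $(x,v)$. An unmarked norm is that of $L^2$. We put $|h|_{L^2_q}=|W_qh|$ and $|h|_{H^k_q}=|W_qh|_{H^k}$. The space
$$X=H^1\cap W^{1,4}$$
satisfies $H^{7/4}\subset X\subset L^\infty$.

Let $\mathcal H=-\Delta+|v|^2/4-\Delta_{\mathbb S^2}\ge3/2$ and $|h|_{(s)}=|\mathcal H^{s/2}h|$, so that
$$|h|_{(1)}^2=|\nabla h|^2+|v\times\nabla h|^2+\tfrac14|vh|^2 .$$
The dissipation space $D$ has the norm $|h|_D=|W_{\gamma/2}h|_{(s)}$. Its dual for the $L^2$ pairing is $D'$.

For a Schwartz function $a$, define $\Gamma(g,h;a)$ by
$$\langle\Gamma(g,h;a),f\rangle=-\mathcal J(hg_*,fa_*).\tag{1.6}$$
By (1.1), $\Gamma(g,h)=\Gamma(g,h;m)$. By translation invariance, $v$-derivatives of $\Gamma(g,h;a)$ obey the Leibniz rule in the three arguments. The exchange symmetry gives
$$\langle\mathcal Lh,f\rangle=\mathcal J(hm_*+mh_*,fm_*)=\tfrac12\mathcal J(hm_*+mh_*,fm_*+mf_*),\tag{1.7}$$
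as well as $\mathcal L\mathbf P=\mathbf P\mathcal L=0$ and $\mathbf P\Gamma(g,g)=0$. Operator estimates are proved for Schwartz functions and extended by density.

### 1.4. Organization of the paper

Sections 2 and 3 give the upper bounds near and away from $u=0$. Section 4 proves coercivity, and Section 5 treats weights. We assume $s<1$ until Subsection 5.3, where the estimates are extended to $s=1$. Theorem 1.1 is proved in Section 6. The Appendix compares the two collision operators.

## 2. Upper bound estimate near the kinetic singularity

### 2.1. Interpolation

We use the Heinz inequality in the following form [12, Theorem 1]. Let $A_1,A_2$ be nonnegative self-adjoint operators on two Hilbert spaces. Suppose that $T$ has norm at most $M$, maps the domain of $A_1$ into that of $A_2$, and satisfies $|A_2Th|\le M|A_1h|$. Then $|A_2^sTh|\le M|A_1^sh|$ for $0\le s\le1$.

**Lemma 2.1.** *Let $0\le s\le1$.*

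*(i) We have $|W_sh|\le C|h|_{(s)}$ and $|ah|_{(s)}\le C|a|_{W^{1,\infty}}|h|_{(s)}$. Translations of length at most $1$ and dilations with ratio in $[\frac12,2]$ are uniformly bounded for $|\cdot|_{(s)}$.*

*(ii) Let $\nu$ be a measure. If $\int\chi_\tau^2d\nu\ge c$ and $\int(\chi_\tau^2+|\nabla\chi_\tau|^2)d\nu\le C$ at every $v$, then*
$$|h|^2_{(s)}\le C\int|\chi_\tau h|_{(s)}^2\,d\nu(\tau).$$

*(iii) We have $|h|_{(s)}\le C|W_sh|_{H^1}$.*

*Proof.* Part (i) is clear for $s=0$ and $s=1$, since $|v\times\nabla a|\le|v||\nabla a|$. The Heinz inequality gives the other values of $s$.

For (ii), consider $T(h_\tau)=\int\chi_\tau h_\tau\,d\nu$. By the Cauchy–Schwarz inequality,
$$|T(h_\tau)|^2_{(s)}\le C\int|h_\tau|_{(s)}^2d\nu$$
for $s=0,1$, and hence for all $s$. Take $h_\tau=\chi_\tau h$ and apply (i) to the multiplier $(\int\chi_\tau^2d\nu)^{-1}$.

For (iii), apply (ii) to a partition $\sum_{j\ge0}\chi_j^2=1$ with $\langle v\rangle\sim2^j$ on the support of $\chi_j$. Then use
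$$|\chi_jh|_{(s)}\le|\chi_jh|^{1-s}|\chi_jh|^s_{(1)}\le C2^{js}|\chi_jh|_{H^1}.\qquad\square$$

In particular, bounded Lipschitz functions are multipliers on $D$ and $D'$. Since $\kappa\le0$, we also have
$$c|h|_{L^2_{\kappa/2}}\le|h|_D\le C|h|_{H^1},\qquad |h|_{D'}\le C|h|_{L^2_{-\kappa/2}}\le C|W_{-\kappa}h|_D.\tag{2.1}$$

After integration in the azimuth, $b\,d\sigma$ becomes $8\pi(1-s)\zeta^{-1-2s}d\zeta$ on $(0,2^{-1/2})$. Therefore
$$\int b\,\zeta^2d\sigma=4\pi2^{s-1},\qquad\int b\,\zeta^3d\sigma\le8\pi(1-s),\qquad\int b\min(1,\lambda^2\zeta^2)\,d\sigma\le\frac{4\pi}s\lambda^{2s}.\tag{2.2}$$

**Lemma 2.2.** *Measure $\theta$ from a fixed axis. Let $I_\sigma$ be seminorms on $L^2$ with $I_\sigma(h)\le M\min\{|h|,\lambda\zeta|h|_{(1)}\}$. Then*
$$\int b\,I_\sigma(h)^2d\sigma\le Cs^{-1}M^2\lambda^{2s}|h|^2_{(s)}.$$

*Proof.* Split $h$ by the spectral projections of $\mathcal H$ at the level $(\lambda\zeta)^{-2}$. This gives $I_\sigma(h)^2\le2M^2\langle\min(1,\lambda^2\zeta^2\mathcal H)h,h\rangle$. Now use (2.2). $\square$

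### 2.2. Two-particle norms

For a weight $\Phi=\Phi(|u|)\ge0$, set
$$[G]_\Phi^2=\int\Phi\,b\,(G'-G)^2dV+\int\Phi\,|u|^{2s}G^2dvdv_* .$$
We write $[G]$, $[G]_{\rm sing}$ and $[G]_{\rm Max}$ for $\Phi=|u|^\gamma$, $|u|^\gamma1_{|u|\le1}$ and $1$, respectively. These quantities are invariant under $v\leftrightarrow v_*$. Since collisions preserve $|u|$,
$$|\mathcal J(G,K)|\le[G][K],\qquad [G]\le[G]_{\rm sing}+C[\langle u\rangle^{\gamma/2}G]_{\rm Max}.\tag{2.3}$$
Write $(AG)'-AG=A'(G'-G)+G(A'-A)$ and note that $|v'-v|=|v_*'-v_*|=|u|\zeta$. Then (2.2) gives the multiplier estimate
$$[AG]_\Phi\lesssim|A|_{W^{1,\infty}(\mathbb R^6)}[G]_\Phi.\tag{2.4}$$

### 2.3. Upper bound for $|u|\le1$

**Proposition 2.1.** *We have*
$$[hg_*]_{\rm sing}\lesssim\min\{|g|_X|h|_{(s)},\ |g|_{(s)}|h|_X\}.$$

*Proof.* Use $(v,u,\sigma)$ as variables. The vector $w=v'-v=(|u|\sigma-u)/2$ does not depend on $v$. For fixed $u$ and $g$, let
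$$I_\sigma(h)=\big|h(\cdot+w)g(\cdot-u-w)-h(\cdot)g(\cdot-u)\big|_{L^2}.$$
Then $I_\sigma(h)\le2|g|_{L^\infty}|h|$, and
$$I_\sigma(h)\le|w|\big(|g|_{L^\infty}|\nabla h|+|\nabla g|_{L^4}|h|_{L^4}\big)\le C|u|\zeta\,|g|_X|h|_{(1)}.$$
Apply Lemma 2.2 with $\lambda=|u|$. In the second term of $[hg_*]^2_{\rm sing}$, bound $g$ by its supremum. The result is
$$[hg_*]^2_{\rm sing}\le\frac Cs|g|_X^2|h|_{(s)}^2\int_{|u|\le1}|u|^{\gamma+2s}du\le C\Theta\,|g|_X^2|h|^2_{(s)}.$$
The other bound follows by symmetry. $\square$

## 3. Upper bound estimate away from the kinetic singularity

### 3.1. Upper bound for Maxwell molecules

**Lemma 3.1.** *For every $v_*$,*
$$\int b\,(h'-h)^2d\sigma dv\lesssim\langle v_*\rangle^{2s}|h|^2_{(s)}.$$

*Proof.* Fix $\theta$, let $\phi$ be the azimuth, and put $I_\theta(h)^2=\int(h'-h)^2d\phi\,dv$. Set $k(y)=h(v_*+y)$ and $\varrho=\cos(\theta/2)$. If $v=v_*+r\xi$ with $\xi\in\mathbb S^2$, then $v'=v_*+\varrho r\xi'$, where $\xi'$ runs over the circle at angle $\theta/2$ from $\xi$.

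The distribution of $(\xi,\xi')$ is rotation invariant. Hence the point at any given fraction of the arc from $\xi$ to $\xi'$ is uniformly distributed on $\mathbb S^2$. In particular, $I_\theta(h)\le C|h|$. Next write
$$h'-h=\big(k(r\xi')-k(r\xi)\big)+\big(k(\varrho r\xi')-k(r\xi')\big).$$
Integration along the arc bounds the contribution of the first term to $I_\theta(h)^2$ by $C\theta^2|y\times\nabla k|^2$. The second term contributes a multiple of
$$|k(\varrho\,\cdot)-k|^2=(\varrho^{-3}-1)|k|^2+2\int_\varrho^1\langle y\cdot(\nabla k)(\lambda y),k\rangle\,d\lambda\le C\theta^2\big(|k|^2+|\nabla k|\,|yk|\big).$$
Since $y=v-v_*$, we obtain $I_\theta(h)\le C\zeta\langle v_*\rangle|h|_{(1)}$. Lemma 2.2 completes the proof. $\square$

Write $h'g_*'-hg_*=g_*(h'-h)+h'(g_*'-g_*)$. For the second term, use the pre-post collisional change of variables and exchange $v$ with $v_*$. Lemma 3.1 and $|u|\le\langle v\rangle\langle v_*\rangle$ then yield
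$$[hg_*]_{\rm Max}\lesssim|g|_{L^2_s}|h|_{(s)}+|g|_{(s)}|h|_{L^2_s}.\tag{3.1}$$

### 3.2. Upper bound for the full kernel

Given $q$, we set from now on
$$\mathcal W=(1+|v|^2+|v_*|^2)^{q/2}\le\langle v\rangle^q\langle v_*\rangle^q,\qquad n=\langle v_*\rangle^{-q-5}.$$

**Proposition 3.1.** *We have*
$$[n\mathcal Whg_*]\lesssim|g|\,|W_qh|_D+|g|_D|W_qh|_{L^2_{\kappa/2}}+\min\{|g|_X|h|_D,\ |g|_D|h|_X\}.\tag{3.2}$$
*Moreover, for $A=A(v,v_*)$ and $f=f(v)$,*
$$\mathcal J(Af,Af)^{1/2}\le[Af]\lesssim|\langle v_*\rangle^7A|_{W^{1,\infty}}|f|_D.\tag{3.3}$$

*Proof.* Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. By Peetre's inequality and $|\gamma|<5$, the functions
$$A_1=\chi(u)\,n\mathcal W\langle v\rangle^{-\gamma/2}\langle v_*\rangle^{-\gamma/2},\qquad A_2=\langle u\rangle^{\gamma/2}n\mathcal W\langle v\rangle^{-q-\gamma/2}\langle v_*\rangle^{-\gamma/2}$$
are bounded. So are their gradients, because all the weights have bounded logarithmic derivatives. By (2.3) and (2.4),
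$$[n\mathcal Whg_*]\lesssim[(W_{\gamma/2}h)(W_{\gamma/2}g)_*]_{\rm sing}+[(W_{q+\gamma/2}h)(W_{\gamma/2}g)_*]_{\rm Max}.$$
Proposition 2.1 and (3.1) now give (3.2).

Taking $q=0$ and $g=W_{-2}\in X$ in (3.2), and using (2.1), we get $[\langle v_*\rangle^{-7}f]\lesssim|f|_D$. Together with (2.4), this proves (3.3). $\square$

## 4. Coercivity estimate

### 4.1. The case of Maxwell molecules

Let $P_\ell$ be the Legendre polynomial and $\Lambda=\ell(\ell+1)$. Recall that, on $[-1,1]$,
$$|P_\ell|\le P_\ell(1)=1,\qquad|P_\ell'|\le P'_\ell(1)=\Lambda/2,\qquad|P_\ell''|\le\Lambda^2/8.\tag{4.1}$$

Let $\mathcal L_0$ be the linearized operator with kernel $B=b$. Its diagonalization is due to Wang Chang and Uhlenbeck [17]; see [14, Section 2] for the non-cutoff statement. The functions
$$L_j^{(\ell+1/2)}(|v|^2/2)\,|v|^\ell\,Y_\ell^i(v/|v|)\,m,\qquad j,\ell\ge0,\quad|i|\le\ell,$$
formed from Laguerre polynomials and spherical harmonics, are an orthogonal basis of $L^2$. With $d=2j+\ell$, they are eigenfunctions of $\mathcal H$ with eigenvalue $d+\frac32+\Lambda$. The pairs $(j,\ell)=(0,0),(0,1),(1,0)$ span $\mathcal N$. For all other pairs, they are eigenfunctions of $\mathcal L_0$ with eigenvalue
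$$\lambda_{j\ell}=\int b\,\big(1-R(\cos\tfrac\theta2)-R(\zeta)\big)d\sigma,\qquad R(x)=x^dP_\ell(x).\tag{4.2}$$

**Lemma 4.1.** *We have $\langle\mathcal L_0f,f\rangle\ge c|(I-\mathbf P)f|^2_{(s)}$.*

*Proof.* For the pairs in (4.2), we have $d\ge2$ and $A:=R'(1)=d+\Lambda/2\ge4$. The integrand is nonnegative because $|R(x)|\le x^2$ on $[0,1]$. Also $|R''|\le A^2$ there, by (4.1).

Let $y=1-\cos\frac\theta2\in[\zeta^2/2,\zeta^2]$. When $A\zeta^2\le\frac14$,
$$1-R(1-y)-R(\zeta)\ge Ay-\tfrac12A^2y^2-\zeta^2\ge\tfrac3{16}A\zeta^2.$$
Integration over this range gives $\lambda_{j\ell}\ge\frac{3\pi}4A(4A)^{s-1}\ge cA^s$. The corresponding eigenvalue of $\mathcal H$ is at most $2A$. $\square$

### 4.2. The general case

**Theorem 4.1.** *With an absolute constant $c>0$,*
$$\langle\mathcal Lf,f\rangle\ge c|(I-\mathbf P)f|_D^2.\tag{4.3}$$

*Proof.* We may assume $\mathbf Pf=0$. Put
$$G=fm_*+mf_*,\qquad e_\tau=e^{-\tau|v|^2/4},\qquad E=|v|^2+|v_*|^2.$$

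*Step 1: Change of temperature.* We claim that there is an absolute constant $\tau_0\in(0,\frac12]$ such that
$$\int e^{-\tau E/2}\,b\,(G'-G)^2dV\ge c|e_\tau f|_{(s)}^2\qquad\text{for }0<\tau\le\tau_0.\tag{4.4}$$
Let $r=\sqrt{1+\tau}$, so that $e_\tau m=m(r\,\cdot)$. Define $\tilde f$ by $e_\tau f=\tilde f(r\,\cdot)$. Then
$$e^{-\tau E/4}G=(\tilde fm_*+m\tilde f_*)(rv,rv_*).$$
Collisions preserve $E$ and commute with dilations. By (1.7), the left side of (4.4) therefore equals $4r^{-6}\langle\mathcal L_0\tilde f,\tilde f\rangle$.

Let $\varphi$ be one of $1,v_i,|v|^2$. Since $f$ is orthogonal to $\varphi(rv)m$,
$$\langle\tilde f,\varphi m\rangle=r^3\int(e_\tau f)\,(e_\tau-e_\tau^{-1})\,\varphi(rv)\,m\,dv.$$
For $\tau\le\frac12$ we have $|e_\tau-e_\tau^{-1}|\le\tau|v|^2e^{|v|^2/8}$. Thus $|\mathbf P\tilde f|_{(s)}\le C\tau|\tilde f|_{(s)}$. For small $\tau_0$, Lemmas 4.1 and 2.1(i) give (4.4).

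*Step 2: Averaging.* Let $a=-\gamma/2\in(0,\frac52)$, and let $d\nu=a\tau_0^{-a}\tau^{a-1}d\tau$, a probability measure on $(0,\tau_0)$. For $y\ge0$,
$$c(1+y)^{-a}\le\int e^{-\tau y/2}d\nu\le C(1+y)^{-a}.\tag{4.5}$$
For the lower bound, restrict to $\tau\le\tau_0/(1+y)$. The upper bound is trivial for $y\le1$. For $y\ge1$, extend the integral to $(0,\infty)$ and rescale.

Since $|u|^2\le2E$, (4.5) implies $|u|^\gamma\ge c\int e^{-\tau E/2}d\nu$. Hence (1.7) and (4.4) give
$$\langle\mathcal Lf,f\rangle\ge c\int|e_\tau f|^2_{(s)}d\nu=c\int|\chi_\tau W_{\gamma/2}f|_{(s)}^2d\nu,\qquad\chi_\tau=W_{-\gamma/2}\,e_\tau.$$
By (4.5) and the pointwise bound $|\nabla e_\tau|^2\le Ce_\tau$, the family $\chi_\tau$ satisfies the hypotheses of Lemma 2.1(ii). That lemma gives (4.3). $\square$

## 5. Weighted estimates

### 5.1. Weighted upper bounds

The next lemma transfers decay in $v_*$ from one argument of $\mathcal J$ to the other.

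**Lemma 5.1.** *We have*
$$|\mathcal J(G,nK)|\lesssim\big([nG]+|\langle v\rangle^{\kappa/2}G|_{L^2(\mathbb R^6)}\big)[K].$$

*Proof.* Since $\log n$ is Lipschitz, $|n'-n|\lesssim(n+n')\min(1,|u|\zeta)$. Hence
$$|n'K'-nK|\lesssim(n+n')\big(|K'-K|+\min(1,|u|\zeta)|K|\big).$$
By the Cauchy–Schwarz inequality, (2.2) and the pre-post change of variables,
$$|\mathcal J(G,nK)|^2\lesssim[K]^2\int B\,n'^2(G'-G)^2dV.$$
Now $n'(G'-G)=(n'G'-nG)-G(n'-n)$. So the last integral is
$$\lesssim[nG]^2+\int|u|^\kappa\sup_\sigma(n+n')^2\,G^2\,dvdv_*.$$
For $|u|\le1$ we have $n'\lesssim n$, and this region contributes $\lesssim[nG]^2$. For $|u|>1$, both $v_*$ and $v_*'$ lie within distance $|u|$ of $v$, so that $\langle v\rangle\le C|u|\min(\langle v_*\rangle,\langle v_*'\rangle)$. As $-3<\kappa\le0$, it follows that $|u|^\kappa(n+n')^2\le C\langle v\rangle^\kappa$ there. $\square$

**Theorem 5.1.** *For Schwartz functions $a,\tilde a$,*
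$$|W_q\Gamma(\tilde a,h;a)|_{D'}+|W_q\Gamma(h,\tilde a;a)|_{D'}\lesssim|W_qh|_D,\tag{5.1}$$
$$|W_q\Gamma(g,h;a)|_{D'}\lesssim|W_qg|\,|W_qh|_D+|g|_D|W_qh|_{L^2_{\kappa/2}}+\min\{|g|_X|h|_D,\ |g|_D|h|_X\}.\tag{5.2}$$

*Proof.* By (1.6) and (1.1),
$$\langle W_q\Gamma(g,h;a),f\rangle=-\mathcal J(\mathcal Whg_*,nK),\qquad K=n^{-1}\mathcal W^{-1}W_q\,a_*f.$$
By (3.3), we have $[K]+[nK]\lesssim|f|_D$ and
$$[\mathcal W\tilde ah_*]=[\mathcal Wh\tilde a_*]\lesssim|W_qh|_D.$$
So (5.1) follows from (2.3). For (5.2), apply Lemma 5.1 with $G=\mathcal Whg_*$. Then use (3.2) and
$$|\langle v\rangle^{\kappa/2}G|_{L^2(\mathbb R^6)}\le|W_qg|\,|W_qh|_{L^2_{\kappa/2}}\le C|W_qg|\,|W_qh|_D.\qquad\square$$

For $q=0$, (5.2) and (2.1) give
$$|\Gamma(g,h)|_{D'}\lesssim|g|_X|h|_D,\qquad|\Gamma(g,h)|_{D'}\lesssim(|g|+|g|_D)|h|_X.\tag{5.3}$$

### 5.2. Commutator estimate

**Proposition 5.1.** *Let $U=\langle\varepsilon v\rangle^q$ with $0<\varepsilon\le1$. Then*
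$$|\langle(U\mathcal LU^{-1}-\mathcal L)h,f\rangle|\lesssim\varepsilon^2|h|_D|f|_D.\tag{5.4}$$

*Proof.* Let
$$\rho=\frac{(1+\varepsilon^2|v|^2+\varepsilon^2|v_*|^2)^{q/2}}{U(v)}=\Big(1+\frac{\varepsilon^2|v_*|^2}{\langle\varepsilon v\rangle^2}\Big)^{q/2},$$
and write $G^{\rm sym}=G(v,v_*)+G(v_*,v)$. By (1.7) and (1.1),
$$\langle U\mathcal LU^{-1}h,f\rangle=\mathcal J\big((\rho\,m_*h)^{\rm sym},\ \rho^{-1}m_*f\big).$$
Replacing $\rho$ by $1$ gives $\langle\mathcal Lh,f\rangle$. Since $|\langle v_*\rangle^7(\rho^{\pm1}-1)m_*|_{W^{1,\infty}}\lesssim\varepsilon^2$, the claim follows from (3.3). $\square$

### 5.3. The Landau operator

Fix $-5<\gamma\le-2$ and let $s\to1^-$. Then $\Theta_{s,\gamma}\to\Theta_{1,\gamma}$. For Schwartz functions, $|h|_{(s)}\to|h|_{(1)}$, and $\mathcal J^s(G,K)\to\mathcal J^1(G,K)$ by Lemma 7.1. Consequently (4.3), (5.1)–(5.4), and the bound for $\mathcal J$ in (3.3) with $Af$ Schwartz, also hold for $s=1$. From now on $0<s\le1$.

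## 6. Global solutions and grazing limit

For a normed space $Y$ of functions of $v$, consider the norm
$$\Big(\sum_{|\alpha|+|\beta|\le N}\|W_{l+|\beta|\kappa}\partial^\alpha_\beta f\|^2_{L^2_xY}\Big)^{1/2}.\tag{6.1}$$
We denote it by $\|f\|_{\mathbb E}$, $\|f\|_{\mathbb D}$ and $\|f\|_{\mathbb S}$ for $Y=L^2$, $D$ and $D'$, respectively. Thus $\|f\|_{\mathbb E}^2=\mathcal E^{s,\gamma}_{N,l}(f)$. The exponents $l+|\beta|\kappa$ are nonnegative and nonincreasing in $|\beta|$. With time norms taken over $(0,\infty)$, set
$$\|f\|_{\mathbb X}=\|f\|_{L^\infty_t\mathbb E}+\|f\|_{L^2_t\mathbb D},\qquad\mathcal T=\partial_t+v\cdot\nabla_x.$$

### 6.1. The linear estimate

**Proposition 6.1.** *Let $f_0\in\mathbb E$ and $S\in L^2_t\mathbb S$ satisfy $\int\mathbf Pf_0\,dx=0$ and $\int\mathbf PS\,dx=0$. Then the problem*
$$\mathcal Tf+\mathcal Lf=S,\qquad f(0)=f_0\tag{6.2}$$
*has a unique solution in $\mathbb X$, and $\|f\|_{\mathbb X}\lesssim\|f_0\|_{\mathbb E}+\|S\|_{L^2_t\mathbb S}$.*

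*Proof.* Put $\mathbf N_q(f)=\|W_qf\|_{L^\infty_tL^2_{x,v}}+\|W_qf\|_{L^2_{t,x}D}$.

*Step 1: Existence and weights.* Suppose that, on a bounded time interval, $h\in L^2_{t,x}(L^2\cap D)$ and $\mathcal Th\in L^2_{t,x}D'$. Then
$$h\in C_tL^2_{x,v},\qquad\frac d{dt}\|h\|^2=2(\mathcal Th,h).\tag{6.3}$$
To see this, multiply $h$ by a cutoff $\chi(v/R)$ and truncate its Fourier series in $x$. These operations commute with $\mathcal T$ and converge strongly in the spaces above. The usual Lions–Magenes identity applies to the truncations and to their differences, and the transport term contributes zero. Passing to the limit gives (6.3).

By (4.3) and (5.4), we can fix $\varepsilon$ with $\varepsilon^{-1}\lesssim1$ such that
$$\langle U\mathcal LU^{-1}h,h\rangle\ge c|h|_D^2-C|\mathbf Ph|^2.$$
The operator $U\mathcal LU^{-1}$ is also bounded from $D$ to $D'$. Galerkin's method, with trigonometric polynomials times Hermite functions, gives a solution of
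$$\mathcal Th+U\mathcal LU^{-1}h=US,\qquad h(0)=Uf_0,$$
in $L^\infty_tL^2_{x,v}\cap L^2_{t,x}D$ on every bounded interval. It is unique by (6.3) and Gronwall's lemma.

The case $q=0$ solves (6.2), and uniqueness shows that $h=Uf$ for every $q$. Since $|(U/W_q)^{\pm1}|_{W^{1,\infty}}\lesssim1$, the energy identity for $h$ gives
$$\mathbf N_q(f)\lesssim\|W_qf_0\|+\|W_qS\|_{L^2_{t,x}D'}+\|\mathbf P(Uf)\|_{L^2_{t,x,v}}.\tag{6.4}$$
This step uses neither the moment conditions nor derivatives of the data.

*Step 2: The macroscopic part.* For $\omega\in\mathbb S^2$, let $V$ be multiplication by $v\cdot\omega$. Define the antisymmetric finite-rank operator
$$K_\omega h=(\mathbf PV-V\mathbf P)h+\eta_0\big(\langle h,Vm\rangle m-\langle h,m\rangle Vm\big).$$
Consider the quadratic form $\langle K_\omega Vh,h\rangle$ on $\mathcal N$. The first part of $K_\omega$ contributes $|(I-\mathbf P)Vh|^2$, which vanishes only on the multiples of $m$. The second part contributes $\eta_0$ at $h=m$. So the form is positive definite on $\mathcal N$ for a small $\eta_0>0$. By rotation, this holds uniformly in $\omega$.

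The kernel of $K_\omega$ is a finite sum of products of Schwartz functions. Hence, for all complex-valued $h$,
$$\operatorname{Re}\langle K_\omega Vh,h\rangle\ge c|\mathbf Ph|^2-C|(I-\mathbf P)h|_D|h|_D.\tag{6.5}$$

Let $\hat f_k$ be the Fourier coefficients of $f$ in $x$. The moment conditions give $\mathbf P\hat f_0(t)=0$ for the zero mode. With $\omega=k/|k|$, set
$$\mathcal I=\sum_{k\ne0}|k|^{-1}\langle-iK_\omega\hat f_k,\hat f_k\rangle.$$
This quantity is real, $|\mathcal I|\le C\|f\|^2$, and
$$\frac{d\mathcal I}{dt}=-2\sum_{k\neq0}\operatorname{Re}\langle K_\omega V\hat f_k,\hat f_k\rangle+2\sum_{k\neq0}|k|^{-1}\operatorname{Re}\langle\hat S_k-\mathcal L\hat f_k,-iK_\omega\hat f_k\rangle.$$
By (6.5), (5.1) and $\mathcal L=\mathcal L(I-\mathbf P)$,
$$\frac{d\mathcal I}{dt}+c\|\mathbf Pf\|^2\lesssim\big(\|(I-\mathbf P)f\|_{L^2_xD}+\|S\|_{L^2_xD'}\big)\|f\|_{L^2_xD}.$$
On the other hand, (4.3) gives
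$$\frac d{dt}\|f\|^2+c\|(I-\mathbf P)f\|^2_{L^2_xD}\le2\|S\|_{L^2_xD'}\|f\|_{L^2_xD}.$$
Multiply the first inequality by $\Theta^{-p}$ with $p$ large, add the second, and use Young's inequality. We obtain
$$\mathbf N_0(f)\lesssim\|f_0\|+\|S\|_{L^2_{t,x}D'}.\tag{6.6}$$

*Step 3: Derivatives.* Let $A=\|f_0\|_{\mathbb E}+\|S\|_{L^2_t\mathbb S}$. The equation commutes with translations in $x$, so (6.6) gives $\mathbf N_0(\partial^\alpha f)\lesssim A$ for $|\alpha|\le N$. We show by induction on $|\beta|$ that
$$\mathbf N_q(\partial^\alpha_\beta f)\lesssim A,\qquad q=l+|\beta|\kappa,\quad|\alpha|+|\beta|\le N.$$
The function $\partial^\alpha_\beta f$ solves (6.2) with the source
$$\partial^\alpha_\beta S-\sum_i\beta_i\,\partial^{\alpha+e_i}_{\beta-e_i}f-[\partial_\beta,\mathcal L]\partial^\alpha f.$$
By (2.1), the Leibniz rule and (5.1),
$$|W_q\partial^{\alpha+e_i}_{\beta-e_i}f|_{D'}\lesssim|W_{q-\kappa}\partial^{\alpha+e_i}_{\beta-e_i}f|_D,\qquad|W_q[\partial_\beta,\mathcal L]\partial^\alpha f|_{D'}\lesssim\sum_{\beta'<\beta}|W_q\partial^\alpha_{\beta'}f|_D.$$
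These terms are absent if $\beta=0$. Otherwise the induction hypothesis controls them in $L^2_{t,x}$. Integration by parts gives $|\mathbf P(U\partial^\alpha_\beta f)|\lesssim|\partial^\alpha f|_D$. Thus (6.4) closes the induction.

To justify the differentiation, take the last $v$-derivative as a difference quotient. By induction, the quotient lies in the class of Step 1. Its source has the form above, with some factors replaced by their translates or by averages of their translates. By Lemma 2.1(i), the bounds are uniform in the step size, and so they pass to the limit. $\square$

### 6.2. Global well-posedness

**Lemma 6.1.** *We have $\|\Gamma(g,h)\|_{\mathbb S}\lesssim\|g\|_{\mathbb E}\|h\|_{\mathbb D}+\|g\|_{\mathbb D}\|h\|_{\mathbb E}$. In particular,*
$$\|\Gamma(g,h)\|_{L^2_t\mathbb S}\lesssim\|g\|_{\mathbb X}\|h\|_{\mathbb X}.$$

*Proof.* Expand $\partial^\alpha_\beta\Gamma(g,h)$ and apply (5.2), with $q=l+|\beta|\kappa$, to each term $\Gamma(\partial^{\alpha_1}_{\beta_1}g,\partial^{\alpha_2}_{\beta_2}h;\partial_{\beta_0}m)$. Note that $0\le q\le l+|\beta_i|\kappa$. Let $N_1\le N_2$ be the total orders of the two factors. Then $N_1+N_2\le N$ and $N_1\le N/2\le N-2$.

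In the first two terms of (5.2), put the factor of order $N_1$ in $L^\infty_x$ by using $H^2_x\subset L^\infty_x$. This costs no weight.

The last term of (5.2) does not involve $W_q$. Choose the alternative in the minimum that puts the factor of order $N_1$ in $X$, and use $H^2_v\subset X$. Since $N_1+N_2+4\le2N$, there are integers $r_1,r_2\ge0$ with
$$r_1+r_2=2,\qquad N_1+2+r_1\le N,\qquad N_2+r_2\le N.$$
Place the two factors in $H^{r_1}_x$ and $H^{r_2}_x$. Hölder's inequality and the embeddings $H_x^2\subset L_x^\infty$ and $H_x^1\subset L_x^4$ complete the proof. $\square$

*Proof of Theorem 1.1 (Boltzmann and Landau equations).*

*Existence.* For $g\in\mathbb X$, let $\Psi g$ solve (6.2) with $S=\Gamma(g,g)$. This is allowed since $\mathbf P\Gamma(g,g)=0$. By Proposition 6.1 and Lemma 6.1, there is $M$ with $1\le M\lesssim1$ such that
$$\|\Psi g\|_{\mathbb X}\le M\|f_0\|_{\mathbb E}+M\|g\|_{\mathbb X}^2,\qquad\|\Psi g-\Psi h\|_{\mathbb X}\le M(\|g\|_{\mathbb X}+\|h\|_{\mathbb X})\|g-h\|_{\mathbb X}.$$
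If $8M^2\|f_0\|_{\mathbb E}\le1$, then $\Psi$ is a contraction on the ball of radius $2M\|f_0\|_{\mathbb E}$. Its fixed point $f$ solves (1.2) and satisfies
$$\|f\|_{\mathbb X}\le2M\|f_0\|_{\mathbb E}.\tag{6.7}$$
This gives (1.4) when $p_{N,l}$ is large.

*A stability inequality.* Let $\eta=\sup_{t,x}|f|_X\lesssim\|f_0\|_{\mathbb E}$. We may assume $\eta\le\eta_1$, where $\eta_1=\Theta^{-p}$ and $p$ is as large as needed. Suppose that, on some time interval, a function $z$ satisfies $\sup_x|z|_X\le C\eta_1^{1/2}$ and
$$\frac12\frac d{dt}\|z\|^2+(\mathcal Lz,z)\le\big(\Gamma(f+z,z)+\Gamma(z,f),z\big).\tag{6.8}$$
By (5.3), the right side is $\lesssim\eta_1^{1/2}(\|z\|^2_{L^2_xD}+\|z\|^2)$. By (4.3), $(\mathcal Lz,z)\ge c\|z\|^2_{L^2_xD}-C\|z\|^2$. Hence $\frac d{dt}\|z\|^2\le C\|z\|^2$. So $z$ vanishes on the interval if it vanishes initially.

*Uniqueness.* Let $\tilde f$ be any other solution, and put $z=\tilde f-f$. By (2.1), (5.1), (5.3) and (6.3), $z$ is continuous in time with values in $L^2_{x,v}$ and satisfies (6.8) with equality. By interpolation, it is continuous with values in $H^{7/2}_{x,v}\subset L^\infty_xX$. Therefore, if $z(t_0)=0$, the stability inequality gives $z=0$ for a short time after $t_0$. Since $z(0)=0$, continuity yields $z\equiv0$.

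*Nonnegativity.* The function $\phi=m+f$ solves $\mathcal T\phi=\Gamma(\phi,\phi)$. Let $z=\phi_-=\max(-\phi,0)$, so that $\phi_+=\phi+z$ and $z(0)=0$. Where $z>0$ we have $m<|f|$, and so, pointwise,
$$z\le|f|,\qquad|\nabla z|\le|\nabla f|+\tfrac12|v|\,m^{1/2}|f|_{L^\infty}^{1/2}.$$
Thus $\sup_x|z|_X\le C\eta_1^{1/2}$.

We claim that $\langle\Gamma(\phi_+,\phi_+),z\rangle\ge0$. If $G,K\ge0$ are smooth and $GK=0$, then
$$(G'-G)(K'-K)=-G'K-GK'\le0,\qquad\Omega G\cdot\Omega K=0.$$
By (1.6), $\langle\Gamma(g,g),h\rangle\ge0$ whenever $g,h\in C_c^\infty$ are nonnegative with disjoint supports. Such pairs approximate $(\phi_+,\phi_-)$ in $X$: mollify $(\phi-\epsilon)_+$ and $(\phi+\epsilon)_-$, and let $\epsilon\to0$. The claim follows from (5.3).

Locally in time, $\phi\in L^2_tH^1_{x,v}$ and $\mathcal T\phi\in L^2_{t,x}H^{-1}_v$. Apply the chain rule for the negative part to $\chi(v/R)\phi$, with $\chi\ge0$, and let $R\to\infty$. Together with the claim, this gives
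$$\frac12\frac d{dt}\|z\|^2=-(\Gamma(\phi,\phi),z)\le\big(\Gamma(\phi+z,\phi+z)-\Gamma(\phi,\phi),z\big).$$
This is exactly (6.8). Hence $z=0$, that is, $\mu+mf\ge0$. $\square$

### 6.3. Error estimate in the limit

*Proof of Theorem 1.1 (grazing limit).* Let $s_*\le s\le1$. Then $\gamma+2s+3\ge(\gamma+5)/2>0$ and $\Theta_{s,\gamma}\le\Theta_{s_*,\gamma}$. In this proof, $\lesssim$ refers to powers of $\Theta_{s_*,\gamma}$, with exponents depending only on $N+3$ and $l_*$.

Put $\varepsilon_0^2=\mathcal E^{1,\gamma}_{N+3,l_*}(f_0)$. We have
$$l_*\ge-(N+3)(\gamma+2s),\qquad\mathcal E^{s,\gamma}_{N+3,l_*}(f_0)\le\varepsilon_0^2\le\delta_{s,\gamma,N+3,l_*}.$$
So $f^s$ exists and satisfies (6.7) with the indices $(s,N+3,l_*)$.

From now on, $\mathbb E,\mathbb D,\mathbb S,\mathbb X$ carry the Landau indices $(1,N,l)$. Let $\mathbb Y$ be the norm (6.1) with these indices and $Y=H^3_1$. For $0\le j\le N$ and $\kappa=\gamma+2s$,
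$$l_*+(j+3)\kappa+\frac\kappa2\ \ge\ l+j\gamma+2N+\frac72\ \ge\ l+j(\gamma+2)+1.$$
By (2.1), both the energy norm and the dissipation norm with indices $(s,N+3,l_*)$ therefore control $\mathbb Y$. In turn, $\mathbb Y$ controls $\mathbb E$ and $\mathbb D$. Thus (6.7) gives
$$\|f^s\|_{\mathbb X}\lesssim\|f^s\|_{L^\infty_t\mathbb Y}+\|f^s\|_{L^2_t\mathbb Y}\lesssim\varepsilon_0,\qquad s_*\le s\le1.\tag{6.9}$$

The difference $z=f^s-f^1$ vanishes at $t=0$ and solves
$$\mathcal Tz+\mathcal L^1z=\Gamma^1(f^s,z)+\Gamma^1(z,f^1)+\mathcal R,$$
$$\mathcal R=(\Gamma^s-\Gamma^1)(m+f^s,f^s)+(\Gamma^s-\Gamma^1)(f^s,m).$$
The total source equals $\Gamma^s(f^s,f^s)-\Gamma^1(f^1,f^1)+(\mathcal L^1-\mathcal L^s)f^s$, so $\mathbf P$ annihilates it.

Apply the Leibniz rule and Proposition 7.1 with $q=l+|\beta|(\gamma+2)$, and put the factor of lower order in $L^\infty_x$ as in Lemma 6.1. This yields
$$\|(\Gamma^s-\Gamma^1)(g,h)\|_{\mathbb S}\lesssim(1-s)\|g\|_{\mathbb Y}\|h\|_{\mathbb Y}.$$
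By (6.9) and $\varepsilon_0\le1$, it follows that $\|\mathcal R\|_{L^2_t\mathbb S}\lesssim(1-s)\varepsilon_0$. Proposition 6.1 and Lemma 6.1, for the Landau operator, now give
$$\|z\|_{\mathbb X}\lesssim\varepsilon_0\|z\|_{\mathbb X}+(1-s)\varepsilon_0.$$
The implied exponent does not depend on the choice of $p_{N+3,l_*}$. When $p_{N+3,l_*}$ is large, the first term is absorbed and $\|z\|^2_{\mathbb X}\le(1-s)^2\delta_*^{-1}\varepsilon_0^2$. This proves (1.5). $\square$

## 7. Appendix

Let $-5<\gamma\le-2$ and $0<s<1$. In the coordinates $(v+v_*,|u|,\xi)$ with $\xi=u/|u|$, the operator $\Omega^2=\Omega\cdot\Omega$ is the spherical Laplacian in $\xi$. It commutes with functions of $|v|^2+|v_*|^2$, and pointwise
$$|\Omega^2G|\le C\big(|u||\nabla G|+|u|^2|\nabla^2G|\big).\tag{7.1}$$

**Lemma 7.1.** *For Schwartz functions $G,K$,*
$$|(\mathcal J^s-\mathcal J^1)(G,K)|\le C(1-s)\,\big||u|^{\gamma/2}\Omega^2G\big|_{L^2(\mathbb R^6)}\,\mathcal J^1(K,K)^{1/2}<\infty.$$

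*Proof.* Fix $v+v_*$ and $|u|$. Up to the common factor $|u|^\gamma$, the two forms correspond on $L^2(\mathbb S^2_\xi)$ to the operators
$$G\mapsto\int b\,\big(G(\xi)-G(\sigma)\big)d\sigma\qquad\text{and}\qquad-4\pi\Omega^2.$$
By the Funk–Hecke formula, their eigenvalues on spherical harmonics of degree $\ell$ are $\int b\,(1-P_\ell(\cos\theta))d\sigma$ and $4\pi\Lambda$. Since $\cos\theta=1-2\zeta^2$, (4.1) gives
$$|1-P_\ell(\cos\theta)-\Lambda\zeta^2|\le\min\{2\Lambda\zeta^2,\ \Lambda^2\zeta^4/4\}\le\Lambda^{3/2}\zeta^3.$$
By (2.2) and $|2^{s-1}-1|\le1-s$, the eigenvalues differ by at most $C(1-s)\Lambda^{3/2}$. Assign $\Lambda$ to $G$ and $\Lambda^{1/2}$ to $K$, integrate in the remaining variables, and use the Cauchy–Schwarz inequality. The right side is finite by (7.1), since $\gamma+2>-3$. $\square$

**Proposition 7.1.** *Let $D'$ and $\lesssim$ be those of the Landau case. For a Schwartz function $a$,*
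$$|W_q(\Gamma^s-\Gamma^1)(g,h;a)|_{D'}\lesssim(1-s)|g|_{H^3_{q+1}}|h|_{H^3_{q+1}}.$$

*Proof.* By (1.6) and (1.1), the pairing of $W_q(\Gamma^s-\Gamma^1)(g,h;a)$ with $f$ equals $-(\mathcal J^s-\mathcal J^1)(G,K)$, where
$$G=\mathcal Whg_*,\qquad K=\mathcal W^{-1}W_q\,a_*f.$$
By (3.3) at $s=1$, we have $\mathcal J^1(K,K)\lesssim|f|_D^2$.

Put $\tilde h=W_{q+1}\sum_{|\beta|\le2}|\partial_\beta h|$, with pointwise absolute values, and define $\tilde g$ likewise. Since $\Omega^2G=\mathcal W\,\Omega^2(hg_*)$, (7.1) gives
$$\int|u|^\gamma(\Omega^2G)^2dvdv_*\le C\int|u|^{\gamma+2}\tilde h^2\tilde g_*^2\,dvdv_*\le C|\tilde h|_{L^2}^2|\tilde g|_{L^2}^2+\frac C{\gamma+5}|\tilde h|_{L^4}^2|\tilde g|_{L^4}^2.$$
The two terms come from $|u|>1$ and $|u|\le1$, respectively. The embedding $H^1\subset L^4$ and Lemma 7.1 finish the proof. $\square$
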